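# Building Level Repulsion from Rare Barriers in 1-D Elastic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered rod is formed by cells of random length separated by $N$ identical notches of any strength. We obtain the exact asymptotic probability that two normal modes fall in a window of width $\varepsilon=e^{-aN}$ below the scale $e^{-N/\xi}$, where $\xi$ is the localization length. Inside the window the two levels repel as $|s_2-s_1|^\beta$. The exponent solves $\Lambda'(\beta)=a$, where $\Lambda$ is the generalized Lyapunov exponent. For weak notches this becomes the linear law $1+\beta=(\xi/N)\ln(1/\varepsilon)$. The exponential rate for clusters of any number of levels is also found.

**Keywords:** Vibrating rods, Anderson localization, level repulsion, large deviations

## Introduction

An electron on a random chain and a torsional wave on a randomly notched rod are described by similar transfer matrices. For the rod, Flores et al. [1] fitted the level spacings with the Brody distribution, which behaves as $s^\beta$ at small $s$. They found that $\beta$ grows about linearly with the localization length $\xi$. This relation was later examined for rods [2] and tight-binding chains [3,4], again by fitting.

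The rigorous results concern Schrödinger operators. Long chains have Poisson statistics [5,6], even for Bernoulli disorder [7]. For a potential with bounded density, two levels fall in a window of width $\varepsilon$ with probability at most $C(N\varepsilon)^2$ [6]. Spacings cannot be smaller than $e^{-CN}$ [8,9], and close levels must have distant centres [9,10]. When the disorder vanishes as $N^{-1/2}$, Kritchevski, Valkó and Virág [11] bounded the probability of a close pair by a log-normal tail. Heuristically, close pairs are described by Mott's hybridization argument [12], which Ivanov et al. [13] combined with log-normal wave function tails. To our knowledge, neither the repulsion exponent nor the exponential rate of close pairs has been determined at fixed disorder.

In this paper we shall determine both for the rod. We first describe how a doublet forms and state the results. We then count close levels, and next resolve the doublet exactly. Finally we let the notches become weak, and a linear law emerges.

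## BUILDING A DOUBLET

The rod has cells $0,\dots,N$ with independent lengths $l_j$. Their density $p$ is continuous and positive on $[l_-,l_+]$, with $l_->0$, and vanishes elsewhere. The uniform distribution of Ref. [1] is included. Torsional or compressional waves obey $(Su')'+k^2Su=0$ with free ends. Here $S=1$ in the cells, and all notches have the same piecewise continuous profile $S$, bounded away from $0$ and $\infty$. The vector $v=(u,-Su'/k)$ satisfies

$$v'=kJHv,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad H=\mathrm{diag}(S,1/S).$$

Its angle $\theta(z,k)$ starts at $0$ and increases with $k$. A level occurs when the final angle lies in $\pi\mathbb Z$.

Segment $j$ consists of notch $j$ and cell $j$, and ends at $z_j$; segment $0$ is cell $0$. For $j\ge1$ its transfer matrix is $g_j=R(kl_j)Q$, where $R$ is a rotation and $Q\in SL_2(\mathbb R)$ describes the notch. We put $T_{x,y}=g_y\cdots g_{x+1}$ and $\|Q\|=e^h$.

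We fix $k>0$ and assume that

$$h>0,\qquad |\mathrm{tr}\,R(kl)Q|<2\ \text{ for some } l\in[l_-,l_+].\tag{1}$$

That is, the notches reflect, and $k$ lies in an allowed band of at least one of the periodic rods. Define

$$\Lambda(q)=\lim_{n\to\infty}\frac1n\ln \mathbb E\|T_{0,n}\|^q,\qquad I(b)=\sup_{q\ge0}\,[qb-\Lambda(q)].$$

The $g_j$ generate a group containing $Q$ and all rotations, so their law is strongly irreducible and proximal [15]. Hence $\Lambda$ is analytic and strictly convex for $q>0$ [14,16]. Its slope increases from the Lyapunov exponent $\gamma=1/\xi>0$ to a limit $\gamma_\infty\le h$. The length $\xi$ is measured in cells.

Mott's picture suggests what to expect. Two modes at opposite ends of the rod are coupled with a strength of order $1/\|T_{0,N}\|$. A splitting below $e^{-N/\xi}$ therefore requires an unusually opaque rod. If the probability that $\|T_{0,N}\|>1/\varepsilon$ varies locally as $\varepsilon^\beta$, the splitting should inherit this power. This is only a heuristic, and the proofs do not use it.

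Throughout, $\varepsilon=e^{-aN}$ with $a>0$ fixed. Let $\mathcal N(s_-,s_+)$ be the number of levels in $(k+\varepsilon s_-,k+\varepsilon s_+]$, and let $\mathcal N=\mathcal N(0,1)$.

**Theorem 1.** *Let $\gamma<a<\gamma_\infty$, and define $\beta>0$ by*

$$\Lambda'(\beta)=a.\tag{2}$$

*There is a constant $0<\mathcal K<\infty$ such that, for $0\le s_-<s_+\le1$ and $N\to\infty$,*

$$\mathbb P\{\mathcal N(s_-,s_+)\ge2\}\sim\mathcal K\,(s_+-s_-)^{2+\beta}\,N^{-1/2}\,\varepsilon^{2+\beta}e^{N\Lambda(\beta)}.\tag{3}$$

*Given $\mathcal N\ge2$, the window contains exactly two levels $k+\varepsilon s_1<k+\varepsilon s_2$ with probability tending to one. Their law converges to the one with density*

$$(\beta+1)(\beta+2)(s_2-s_1)^\beta,\qquad 0<s_1<s_2<1.$$

**Theorem 2.** *For $m\ge2$ and $(m-1)a\ne\gamma_\infty$,*

$$\lim_{N\to\infty}-\frac1N\ln\mathbb P\{\mathcal N\ge m\}=ma+I\big((m-1)a\big).$$

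Since $I$ vanishes exactly up to $\gamma$, the Poisson exponent $\varepsilon^2$ holds down to the scale $e^{-N/\xi}$ and no further. Below that scale, every exponent $0<\beta<\infty$ occurs in the same ensemble at the same frequency.

We use one quoted result, due to Xiao, Grama and Liu [14, Theorem 2.2]. Let $a=\Lambda'(\beta)$ with $\beta>0$. There are a positive continuous function $r$ and a probability measure $\nu$ on directions such that

$$\mathbb E\Big[\chi_1\Big(\tfrac{T_{0,n}v_0}{|T_{0,n}v_0|}\Big)\chi_2\big(\ln|T_{0,n}v_0|-n(a+\delta)\big)\Big]=\frac{r(v_0)\,e^{-nI(a+\delta)}}{\sqrt n}\Big[\nu(\chi_1)\!\int\!\chi_2(\lambda)e^{-\beta\lambda}d\lambda+o(1)\Big].\tag{4}$$

Here $\chi_1$ is Hölder and $\chi_2e^{-\beta\lambda}$ is directly Riemann integrable. The estimate is uniform in the unit vector $v_0$ and in $|\delta|\le\delta_n\to0$.

It follows that, for all $d\ge1$ and $X>0$,

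$$\mathbb P\{\|T_{0,d}\|\ge X\}\le C\,d^{-1/2}e^{d\Lambda(\beta)}X^{-\beta}.\tag{5}$$

Indeed, suppose the ratio of the two sides is unbounded along a sequence. Markov's inequality forces $d\to\infty$, and we may assume that $d^{-1}\ln X$ has a limit in $[-\infty,\infty]$. If the limit is $a$, we contradict (4), applied to two basis vectors, since $I(b)\ge\beta b-\Lambda(\beta)$. Otherwise Markov's inequality with an exponent slightly above or below $\beta$ makes the ratio exponentially small.

Constants $c,C$ never depend on $N$, which is taken large.

## COUNTING CLOSE LEVELS

As in Ref. [11], we follow the relative phase $\alpha(z)=\theta(z,k+\varepsilon)-\theta(z,k)$. Let $V$ be the solution at $k+\varepsilon$ that satisfies the left boundary condition. For $0\le x\le y\le N$ put

$$\Delta=N-y+x,\qquad \omega_{x,y}=2(1+\Delta)^3 .$$

There are $\Delta+1$ pairs with a given $\Delta$, so $\sum1/\omega_{x,y}<1$.

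The next lemma shows that every turn of $\alpha$ needs a barrier and a resonance. Its Wronskian argument is related to those of Refs. [9,10].

**Lemma 1.** *Suppose $\alpha(\zeta)=i\pi$ and $\alpha(\zeta')=(i+1)\pi$, where $\zeta<\zeta'$ lie in segments $j_1$ and $j_2$. Then for some $j_1\le x<y\le j_2$ the following event $E_{x,y}$ occurs: $\|T_{x,y}\|\ge c/(\varepsilon\omega_{x,y})$, and $V(z_x)$ is within an angle $C\varepsilon\omega_{x,y}$ of the most contracted direction of $T_{x,y}$.*

*Proof.* Let $U$ be the solution at $k$ with $U(\zeta)=V(\zeta)$. The Wronskian satisfies

$$\frac{d}{dz}\det(U,V)=\varepsilon\,U^THV,\tag{6}$$

and vanishes at $\zeta$ and $\zeta'$. So $U$ and $V$ are orthogonal in $L^2([\zeta,\zeta'],H\,dz)$, and $\|V-U\|\ge\|V\|$ in this space.

Put $\rho_x=|V(z_x)|$ and $\rho=\max_{j_1\le x\le j_2}\rho_x$. Starting from $i\pi$, the phase $\alpha$ changes by $O(\varepsilon)$ over two segments, so $j_2\ge j_1+2$. Hence $\|V\|\ge c\rho$. With $T(z',z)$ the transfer matrix at $k$ between two points,

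$$V(z)-U(z)=\varepsilon\int_\zeta^zT(z',z)JHV(z')\,dz'.$$

Therefore $\sum_{j_1\le x\le y\le j_2}\varepsilon\|T_{x,y}\|\rho_x\ge c_1\rho$, and some pair satisfies

$$\varepsilon\|T_{x,y}\|\rho_x\ge c_1\rho/\omega_{x,y}.\tag{7}$$

Choose such a pair with the largest $x$. We have $x<y$ because $\varepsilon N^3\to0$. The bound on $\|T_{x,y}\|$ follows from $\rho_x\le\rho$.

Now use the same integral equation starting from $z_x$. Since (7) fails for larger first indices,

$$|T_{x,y}V(z_x)|\le\rho_y+C\sum_{x<x'\le y}\varepsilon\|T_{x',y}\|\rho_{x'}\le C\rho .$$

The sine of the angle in question is at most $|T_{x,y}V(z_x)|/(\|T_{x,y}\|\rho_x)$. By (7) this is at most $C\varepsilon\omega_{x,y}$. ∎

The norm and contracted direction of $T_{x,y}$ depend neither on $l_x$ nor on $l_y$. Thus $E_{x,y}$ depends only on $l_0,\dots,l_{y-1}$. The length $l_x$ rotates $V(z_x)$, so integrating over it gives at most $C\varepsilon\omega_{x,y}$ times the indicator of the norm condition.

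*Upper bound.* Let $\Theta_t$ be the final angle when segments $0,\dots,t$ carry $k+\varepsilon$ and the others carry $k$. It increases from $\Theta_{-1}=\theta(z_N,k)$ to $\Theta_N=\theta(z_N,k+\varepsilon)$.

Let $Z_t$ be the event that $(\Theta_{t-1},\Theta_t]$ contains a multiple of $\pi$. Changing the wave number in segment $t$ moves the angle at $z_t$ by $O(\varepsilon)$. Given the other lengths, $Z_t$ therefore confines $kl_t$ to an arc of length $C\varepsilon$ modulo $\pi$, and has probability at most $C\varepsilon$.

If $\mathcal N\ge m$, take the index $t$ at which $\Theta$ passes its $m$-th multiple of $\pi$. Then $Z_t$ occurs and $\Theta_t-\Theta_{-1}>(m-1)\pi$. The angle map of $T_{t,N}$ is increasing and commutes with translation by $\pi$, so $\alpha(z_t)>(m-1)\pi$. Lemma 1 gives events $E_{x_i,y_i}$ with

$$x_1<y_1\le x_2<\dots<y_{m-1}\le t.$$

Integrating over the lengths from right to left, and summing over these indices,

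$$\mathbb P\{\mathcal N\ge m\}\le C\varepsilon^m\sum\ \prod_{i=1}^{m-1}\omega_{x_i,y_i}\,\mathbb P\Big\{\|T_{x_i,y_i}\|\ge\frac{c}{\varepsilon\omega_{x_i,y_i}}\Big\}.\tag{8}$$

*Lower bound.* We first show that a fixed number $n_0$ of segments can steer the angle. By (1), $R(kl)Q$ is elliptic on an interval of lengths, and its rotation number is not constant there. For large $n$, the angle of $(R(kl)Q)^nv_0$ then sweeps more than $\pi$ as $l$ varies, whatever $v_0$ is.

By continuity and compactness, $n$ segments bring any direction into any arc of a fixed length with probability bounded below. After one more segment the angle has density at least $c$ everywhere modulo $\pi$. We set $n_0=n+1$.

Now divide the rod into $m$ blocks of $n_0$ segments, separated by $m-1$ barriers of $d=\lfloor(N-mn_0)/(m-1)\rfloor$ segments. The remaining segments go at the left end. Let $\tilde\theta$ be the angle obtained with $k+\varepsilon$ in the last cell of each block and $k$ elsewhere. Then $\theta(\cdot,k)\le\tilde\theta\le\theta(\cdot,k+\varepsilon)$.

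Put $\delta=\varepsilon l_-/2$. We require the following, with angles taken modulo $\pi$:

- Each barrier has norm at least $C/\varepsilon$.
- At the end of block $i<m$, the angle $\theta(\cdot,k)$ lies between $\delta/4$ and $3\delta/4$ below the contracted direction of the next barrier.
- The final angle $\theta(z_N,k)$ lies in $(-\delta,0)$.

Given the barriers and the preceding blocks, each of the $m$ angle conditions has probability at least $c\varepsilon$.

We claim that $\tilde\theta-\theta\ge(i-1)\pi+\delta$ at the end of block $i$. The last cell of each block adds at least $2\delta$, which settles $i=1$. A barrier $T$ stretches the arc $[\theta,\theta+\delta]$ to length at least $\pi-8/(\delta\|T\|^2)$. The next block changes this deficit by a bounded factor, so the deficit stays below $\delta$ if $C$ is large. Adding $2\delta$ proves the claim for $i+1$.

At the right end, $(\theta,\tilde\theta]$ thus contains $m$ multiples of $\pi$. Hence

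$$\mathbb P\{\mathcal N\ge m\}\ge c\,\varepsilon^m\,\mathbb P\{\|T_{0,d}\|\ge C/\varepsilon\}^{m-1}.\tag{9}$$

*Proof of Theorem 2.* Apply Markov's inequality with exponent $q\ge0$ to each factor in (8). There are polynomially many terms, the barriers have total length at most $N$, and $\Lambda\ge0$. This gives

$$\mathbb P\{\mathcal N\ge m\}\le\varepsilon^{m+(m-1)q}e^{N\Lambda(q)+o(N)}.$$

Optimizing over $q$ proves the upper bound for every $a$. It also settles the case $(m-1)a>\gamma_\infty$, where $I=\infty$.

For $\gamma<(m-1)a<\gamma_\infty$, the matching lower bound follows from (9) and (4). For $(m-1)a\le\gamma$, bound the probability in (9) from below by that of $\|T_{0,d}\|\ge e^{bd}$, and let $b\downarrow\gamma$. ∎

## RESOLVING THE DOUBLET

We now prove Theorem 1. Put

$$\Pi=N^{-1/2}\varepsilon^\beta e^{N\Lambda(\beta)},\qquad \sigma=\|T_{0,N}\|,\qquad\kappa=\frac{\Lambda(\beta)}{2\beta}\in(0,a).$$

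Since $N\le(y-x)(1+\Delta)$ for $x<y$, Eq. (5) gives

$$\mathbb P\{\|T_{x,y}\|\ge X/\varepsilon\}\le C\,\Pi\,(1+\Delta)^{1/2}e^{-\Delta\Lambda(\beta)}X^{-\beta}.\tag{10}$$

Equations (8)–(10) and (4) already show that

$$c\,\varepsilon^2\Pi\le\mathbb P\{\mathcal N\ge2\}\le C\,\varepsilon^2\Pi.\tag{11}$$

*Step 1: the barrier fills the rod.* Define

$$D=\max_{x<y}\ \varepsilon\|T_{x,y}\|e^{\kappa\Delta},\qquad\mathcal G_K=\{D\le K,\ \varepsilon\sigma\ge1/K\}.$$

This event depends only on $l_1,\dots,l_{N-1}$. Summing (10) gives

$$\mathbb P\{D>K\}\le CK^{-\beta}\Pi.\tag{12}$$

We claim that

$$\lim_{K\to\infty}\limsup_{N\to\infty}\frac{\mathbb P\{\mathcal N\ge2,\ \mathcal G_K^c\}}{\varepsilon^2\Pi}=0.\tag{13}$$

By (10), the terms of (8) with $\Delta\ge\Delta_0$ contribute an arbitrarily small multiple of $\varepsilon^2\Pi$ when $\Delta_0$ is large. A bounded number of terms remain. In each of them $x$ and $t$ are within $\Delta_0$ of the ends, and $E_{x,y}$ forces $\varepsilon\sigma\ge c(\Delta_0)$. For large $K$, the event $\mathcal G_K$ can then fail only through $D>K$.

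Changing $l_x$ and $l_t$ alters $D$ by a factor at most $C(\Delta_0)$. We may therefore freeze them in $D$, and integrate $Z_t$ over $l_t$ and $E_{x,y}$ over $l_x$ as before. By (12) the result is at most $C(\Delta_0)K^{-\beta}\varepsilon^2\Pi$. Letting $K\to\infty$ and then $\Delta_0\to\infty$ proves (13).

*Step 2: reduction to two levels.* Let $M(k')$ be the transfer matrix from $z_0$ to the left end $z_*$ of cell $N$. Choose unit vectors $w,\hat w$ with

$$M(k)w=\sigma\hat w,\qquad M(k)Jw=\sigma^{-1}J\hat w.$$

Let $\varphi$ and $\psi$ be the angles of $Jw$ and $\hat w$. Writing $|v|_H^2=v^THv$, put

$$A=\int_{z_0}^{z_*}|T(z_0,z)Jw|_H^2\,dz,\qquad B=\int_{z_0}^{z_*}|T(z,z_*)^{-1}\hat w|_H^2\,dz .$$

Work on $\mathcal G_K$; all errors in this step are uniform there. For $z$ in segment $j$,

$$|T(z_0,z)Jw|\le C\|T_{j,N}\|/\sigma\le CK^2e^{-\kappa j}.\tag{14}$$

The same holds from the other end, so $A$ and $B$ are bounded.

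Let $k'=k+\varepsilon s$ with $s$ complex and $|s|\le2$. Expand the transfer matrix between points of segments $x\le y$ in powers of $k'-k$, by iterating the integral equation. Each factor at $k$ is bounded using $D\le K$ and $\kappa<a$. The term of order $n$ is then at most

$$CK\varepsilon^{-1}e^{-\kappa\Delta}\,(CKNe^{-\kappa N})^n.$$

So the matrix differs from its value at $k$ by $o(1)\,\varepsilon^{-1}e^{-\kappa\Delta}$.

Let $M_{ij}(k')$ be the entries in the bases $(w,Jw)$ and $(\hat w,J\hat w)$. Then $M_{11}=\sigma(1+o(1))$. If a solution $v$ has a value independent of $k'$ at one point, (6) gives $\det(v,\partial_{k'}v)=\int v^THv$, integrated from that point. Apply this to the solution equal to $w$ at $z_0$, and to the solution equal to $J\hat w$ at $z_*$. With the estimate just proved,

$$\partial_{k'}\frac{M_{21}}{M_{11}}=B+o(1),\qquad\partial_{k'}\frac{M_{12}}{M_{11}}=-A+o(1).$$

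Both ratios vanish at $k'=k$. Define

$$F_L=\tan(k'l_0-\varphi)-\frac{M_{12}}{M_{11}},\qquad F_R=\tan(k'l_N+\psi)+\frac{M_{21}}{M_{11}}.$$

Since $\det M=1$, the wave from the left reaches $z_*$ with slope $M_{21}/M_{11}-1/(M_{11}^2F_L)$ in the basis $(\hat w,J\hat w)$. The free end requires the slope $-\tan(k'l_N+\psi)$. The levels are thus given by

$$F_LF_R=M_{11}^{-2}.\tag{15}$$

Suppose $kl_0$ is farther than $C_K\varepsilon$ from $\varphi+\pi\mathbb Z$. Then $|F_L|\ge\varepsilon$ throughout the window, and the slope stays $O(\varepsilon)$. The final angle varies by $O(\varepsilon)$, so there is at most one level. The same argument applies from the right end.

For two levels we may therefore write

$$kl_0=kl-\varepsilon(l+A)b,\qquad kl_N=kl'-\varepsilon(l'+B)b',$$

where $kl\in\varphi+\pi\mathbb Z$, $kl'\in-\psi+\pi\mathbb Z$, and $b,b'$ are bounded. With $\lambda=\ln(\varepsilon\sigma)$, Eq. (15) becomes

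$$(s-b)(s-b')=\tau^2+o(1),\qquad \tau=\frac{e^{-\lambda}}{\sqrt{(l+A)(l'+B)}},$$

with an analytic error. Since $\tau$ is bounded below, Rouché's theorem shows that the levels approach the two distinct eigenvalues of $\left(\begin{smallmatrix}b&\tau\\\tau&b'\end{smallmatrix}\right)$.

Let $\Phi(\tau)$ be the area of the set of $(b,b')$ for which both eigenvalues lie in $(s_-,s_+]$. Put $Y=(A,B,\varphi,\psi)$. Integrating over $l_0$ and $l_N$ gives

$$\mathbb P\{\mathcal N(s_-,s_+)\ge2\mid l_1,\dots,l_{N-1}\}=\varepsilon^2\,[f(\lambda,Y)+o(1)],\tag{16}$$

$$f=k^{-2}\sum_{l,l'}p(l)p(l')(l+A)(l'+B)\,\Phi(\tau).$$

There is an exception when $l$ or $l'$ is within $O(\varepsilon)$ of a jump of $p$. The conditional probability is still $O(\varepsilon^2)$ there.

This exception is negligible. When $\varepsilon\sigma\ge c$, the vector $g_1Jw$ is within an angle $O(\varepsilon^2)$ of the contracted direction of $T_{1,N}$. Integrating over $l_1$ and using (10), we get for any arc $\mathcal J$

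$$\mathbb P\{\varepsilon\sigma\ge c,\ \varphi\in\mathcal J\}\le C(|\mathcal J|+o(1))\,\Pi.\tag{17}$$

The same holds for $\psi$, using $l_{N-1}$.

*Step 3: the law of the barrier.* We show that there is a Radon measure $\mu$ such that

$$\Pi^{-1}\,\mathbb E\chi(\lambda,Y)\to\int\chi\;\beta e^{-\beta\lambda}d\lambda\,d\mu(Y)\tag{18}$$

for every continuous $\chi$ of compact support. By a partition of unity in $\varphi$, we may assume that $|\langle w,v_0\rangle|\ge1/2$ on the support, for a fixed unit vector $v_0$.

Fix $n$ and factor $M(k)=M_R\,T_{n,N-n}\,T_{0,n}$. The three factors are independent. Let $w_n$ be the most expanded input direction of $T_{0,n}$, and $\hat w_n$ the most expanded output direction of $M_R$.

On $\mathcal G_K$ we have $\|T_{0,n}\|\ge\sigma/\|T_{n,N}\|\ge K^{-2}e^{\kappa n}$. Together with (14), this puts $w_n$ within an angle $C_Ke^{-2\kappa n}$ of $w$. The same holds for $\hat w_n$ and $\hat w$.

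Define $Y_n$ by using $w_n,\hat w_n$ in place of $w,\hat w$, and by restricting each integral $A,B$ to the $\lfloor\sqrt n\rfloor$ segments nearest its own end. By (14), the errors in $A$ and $B$ are at most $C_K(e^{-2\kappa\sqrt n}+e^{C\sqrt n-2\kappa n})$. Put also

$$\lambda_n=\ln\frac{\varepsilon|Mv_0|}{|\langle w_n,v_0\rangle|},$$

and recall that $|Mv_0|=\sigma|\langle w,v_0\rangle|+O(1/\sigma)$. Both $\chi(\lambda,Y)$ and $\chi(\lambda_n,Y_n)$ vanish unless $\varepsilon\sigma\ge c$, an event of probability $O(\Pi)$. Uniform continuity and (12) therefore give

$$\lim_{n\to\infty}\limsup_{N\to\infty}\Pi^{-1}\,\mathbb E|\chi(\lambda,Y)-\chi(\lambda_n,Y_n)|=0.\tag{19}$$

Now condition on the lengths in the two outer factors. Then $Y_n$ is fixed. Let $v_1$ be the unit vector along $T_{0,n}v_0$. The variable $\lambda_n$ equals $\ln(\varepsilon|T_{n,N-n}v_1|)$ plus a bounded continuous function of the direction of $T_{n,N-n}v_1$.

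Equation (4) extends by uniform approximation to continuous compactly supported functions of direction and log-norm. With dominated convergence, it shows that $\Pi^{-1}\mathbb E\chi(\lambda_n,Y_n)$ converges as $N\to\infty$. The limit is multiplied by $e^{\beta\lambda_0}$ when $\chi(\lambda,Y)$ is replaced by $\chi(\lambda+\lambda_0,Y)$.

By (19), $\Pi^{-1}\mathbb E\chi(\lambda,Y)$ converges too. Its limit is a positive linear functional with the same scaling property. The representing measure, multiplied by $e^{\beta\lambda}$, is then translation invariant in $\lambda$, which proves (18).

*Step 4: integration.* By (17), the discontinuities of $f$ form a null set for the limit measure. Insert a continuous compactly supported cutoff $\chi(\lambda,Y)$ in the probability. Use (16) and (18), letting $N\to\infty$ and then $K\to\infty$; the errors are controlled by (12) and (13). On $\mathcal G_K$ the variables $(\lambda,Y)$ stay in a compact set, so (13) also allows the cutoff to be removed. Thus

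$$\frac{\mathbb P\{\mathcal N(s_-,s_+)\ge2\}}{\varepsilon^2\Pi}\to\int f\,\beta e^{-\beta\lambda}d\lambda\,d\mu .$$

Change variables from $\lambda$ to $\tau$. Then write $b-b'=(s_2-s_1)\cos\vartheta$ and $2\tau=(s_2-s_1)\sin\vartheta$, where $s_1<s_2$ are the eigenvalues. This gives

$$\int_0^\infty\beta\tau^{\beta-1}\Phi(\tau)\,d\tau=c_\beta(s_+-s_-)^{2+\beta},\qquad c_\beta=\frac{\beta\,2^{-\beta}}{(\beta+1)(\beta+2)}\int_0^\pi\sin^{\beta-1}\vartheta\,d\vartheta .$$

We obtain (3) with

$$\mathcal K=\frac{c_\beta}{k^2}\int\sum_{l,l'}p(l)p(l')\,[(l+A)(l'+B)]^{1+\beta/2}\,d\mu,$$

which is positive and finite by (11).

Three levels are negligible by the upper bound in Theorem 2, since $3a+I(2a)>2a+I(a)$. The conditional probability that $s_1>s_-$ and $s_2\le s_+$ therefore tends to $(s_+-s_-)^{2+\beta}$. This identifies the stated density. ∎

## RECOVERING THE LINEAR LAW

It remains to express (2) through $\xi$. The next two evaluations of $\Lambda$ are of a familiar kind, namely random-phase averaging [17] and weak-disorder expansion (see Ref. [18]). We include the derivations for completeness.

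After conjugation by a fixed rotation, $g_j=R(kl_j+\delta)\,\mathrm{diag}(e^h,e^{-h})$ for some constant $\delta$. The diagonal matrix multiplies $e^{i\theta}$ by

$$W(\theta)=\cosh h+e^{-2i\theta}\sinh h.$$

Suppose first that $p$ is uniform and $k(l_+-l_-)$ is a multiple of $\pi$. The angles at successive notches are then independent and uniform. Laplace's integral for the Legendre function $P_{q/2}$ gives

$$\Lambda(q)=\ln P_{q/2}(\cosh2h),\qquad\frac1\xi=\ln\cosh h,\qquad\gamma_\infty=h.$$

For any notch strength, the repulsion exponent is thus the solution of

$$\frac1N\ln\frac1\varepsilon=\frac{\partial}{\partial\beta}\ln P_{\beta/2}\big(2e^{2/\xi}-1\big).\tag{20}$$

The hypergeometric series of $P_{\beta/2}$ gives, for large $\xi$,

$$\frac\xi N\ln\frac1\varepsilon=(1+\beta)\Big[1-\frac{\beta(\beta+2)}{4\xi}+O(\xi^{-2})\Big].$$

The leading term does not depend on the distribution of the lengths.

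**Corollary.** *Fix $k$, $p$ and $\beta>0$. As $h\to0$, the window in which the repulsion exponent equals $\beta$ satisfies*

$$1+\beta=\frac{\xi}{N}\,\ln\frac1\varepsilon+o(1).\tag{21}$$

*Here the limit $N\to\infty$ of Theorem 1 is taken first.*

*Proof.* The trace in (1) is $2\cosh h\cos(kl+\delta)$, so (1) holds for small $h>0$. Put $X_j=\mathbb Ee^{2ij(kl+\delta)}$. For $j=1,2$ its modulus is less than one and independent of $\delta$.

For real $q$, consider the positive operator

$$(\mathcal PF)(\theta)=|W|^q\,\mathbb EF(\theta+\arg W+kl+\delta).$$

We have $\arg W=-h\sin2\theta+O(h^2)$ and

$$|W|^q=1+qh\cos2\theta+h^2\Big[\frac{q(q+2)}4+\frac{q(q-2)}4\cos4\theta\Big]+O(h^3).$$

Take the trial function

$$F=1+h\,\mathrm{Re}\frac{qe^{2i\theta}}{1-X_1}+h^2\,\mathrm{Re}(c_2e^{4i\theta}).$$

The terms of order $h$ in $\mathcal PF-F$ cancel. At order $h^2$ only a constant and the harmonics $e^{\pm4i\theta}$ appear. Since $X_2\ne1$, the latter are removed by the choice of $c_2$. This leaves

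$$\mathcal PF=\Big[1+\frac{q(q+2)}4\,\Gamma h^2+O(h^3)\Big]F,\qquad\Gamma=\frac{1-|X_1|^2}{|1-X_1|^2}.$$

Since $F$ is positive, iteration shows that $\mathbb E|T_{0,n}v_0|^q$ grows at the rate $q(q+2)\Gamma h^2/4+O(h^3)$. Jensen's inequality, with small $q$ of both signs, gives $\gamma\sim\Gamma h^2/2$.

Hence $\xi\Lambda(q)\to q(q+2)/2$ for $q>0$. By convexity the derivatives converge as well, so $\xi\Lambda'(\beta)\to1+\beta$. Together with (2), this is (21). ∎

## Conclusions

We have obtained the law of close pairs of levels in a disordered rod with notches of any strength. Down to the scale $e^{-N/\xi}$ the probability of a pair has the Poisson exponent. Between that scale and $e^{-N\gamma_\infty}$ the two levels repel with a pure power, whose exponent is fixed by $\Lambda'(\beta)=N^{-1}\ln(1/\varepsilon)$. No single Brody parameter can therefore describe all small spacings. For weak notches the exponent is linear in the localization length, with slope $N^{-1}\ln(1/\varepsilon)$. For strong notches, Eq. (20) gives the exact departure from linearity in the random-phase case.

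These results concern exponentially small spacings in long rods. They do not give the slope of a parameter fitted to the bulk of a spacing histogram, as in Refs. [1–4]. Flexural vibrations have not been treated.
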